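\documentclass[12pt]{amsart}

\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Zhat}{{\widehat{\Z}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\hh}{{\hat{h}}}
\newcommand{\xt}{{\tilde{x}}}
\newcommand{\xit}{{\tilde{\xi}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Dirichlet's unit theorem for the field of a division group}
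\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group of points on a semiabelian
variety, and let $\Gamma'$ be its division group, consisting of the
points with a positive multiple in $\Gamma$.
Poonen~\cite{poonen} merged the Mordell-Lang and Bogomolov conjectures
into one statement about the points close to $\Gamma'$, and proved it
in the almost split case; see also Zhang~\cite{zhang}.
R\'emond~\cite{remond} settled the general case.
Poonen's passage from $\Gamma$ to $\Gamma'$ uses the Galois action
on $\Gamma'$, and one is led to ask which of the classical finiteness
theorems survive in the infinite extension generated by $\Gamma'$.
Over number fields, R\'emond~\cite{remond2} conjectures a height gap;
see~\cite{cdpt} for recent progress.
Over function fields, the Mordell-Weil theorem in abelian towers
is the subject of~\cite{mw}.

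Here we prove that Dirichlet's unit theorem survives when $\Gamma$ lies
on an elliptic curve with nonconstant $j$-invariant over a function field
of characteristic~$0$.
If $S$ is any finite set of places at which $j$ is finite, then the
$S$-units of the field generated by $\Gamma'$ are finitely generated
modulo constants, although infinitely many places lie above $S$.
The case $\Gamma=0$ gives a converse to the Manin-Drinfeld theorem:
up to powers and modular units, the modular functions with zeros and poles
in finitely many given $\SL_2(\Z)$-orbits have bounded level.
The proof goes through a lower bound of Bogomolov type for N\'eron-Tate
heights in the Jacobians of the tower.

This is less than a full answer to the question above.
We prove neither R\'emond's conjecture nor a Mordell-Weil theorem for these
fields, and we treat only elliptic curves.

Sections~\ref{earlier} and~\ref{tower} describe earlier work and
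set up the tower.
The results are stated in Section~\ref{statement},
and the remaining sections prove them.

\section{Units in towers of curves}
\label{earlier}

Three classical towers have $S$-unit groups of infinite rank.
On the Kummer tower of $\G_m$ there are the functions
$(t^{1/n}-\zeta)/(t^{1/n}-1)$ with $\zeta^n=1$, whose divisors lie
above $t=1$.
On the tower of isogenies to a constant elliptic curve there are the
elliptic units, whose divisors lie above the origin.
On the tower of modular curves there are the modular units~\cite{kl},
whose divisors lie above $j=\infty$; indeed, the Manin-Drinfeld
theorem~\cite{drinfeld} says that every cuspidal divisor of degree~$0$
has torsion class.
These examples show that our result has no analogue for $\G_m$,
and that both hypotheses on $j$ are needed.

In the opposite direction, Baker~\cite{baker} determined the points of
$X_0(p)$ that are torsion in the Jacobian, and Gross and Zagier~\cite{gz}
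computed the heights of Heegner points place by place.
Landesman and Poonen~\cite{lp} showed that a complex curve $X$ of genus
at least~$2$ has a point $x$ such that no connected finite \'etale cover
of $X-\{x\}$ carries a nonconstant unit.
They allow all covers but choose the point.
We fix the tower, and allow all points and relations of unbounded length.

Like Gross and Zagier, we work with local heights.
We read them as Dirichlet energies, following Zhang~\cite{admissible}
and Bost~\cite{bost}.
Expansion in congruence quotients, which Ellenberg, Hall, and
Kowalski~\cite{ehk} used to study gonality in such towers,
bounds the archimedean terms from below.
The main term comes from the primes dividing the level,
where the tower stays highly ramified over small $p$-adic discs.

\section{The division tower}
\label{tower}

Let $\Omega$ be an algebraically closed field of characteristic~$0$,
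let $X$ be a smooth projective curve over $\Omega$, and let $F=\Omega(X)$.
Let $E$ be an elliptic curve over $F$ with $j=j(E) \notin \Omega$.
Let $\Gamma \subset E(\overline{F})$ be finitely generated,
and put $L=F(\Gamma')$.

Our statement about units only becomes stronger if $F$ is replaced by a
finite extension, and $\Gamma'$ is unchanged if $\Gamma$ is replaced by a
subgroup of finite index.
So we assume that \fbox{$E[12] \subset E(F)$} and that
\fbox{$\Gamma$ is free on $P_1,\dots,P_r \in E(F)$}.
Call the poles of $j$ {\em cusps}.
Then $E$ has multiplicative reduction at the cusps, and good reduction on
their complement $U$.

Let $\GG=\SL_2 \ltimes (\G_a^2)^r \subset \GL_{2+r}$.
A basis of the Tate module and compatible division points of the $P_i$
identify $G=\Gal(L/F)$ with a subgroup of $\GG(\Zhat)$.
The image of an element in $\SL_2$ is its {\em linear part}.
The $i$-th translation coordinate $c_i$ is the Kummer cocycle of $P_i$;
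we write $c_\lambda=\sum \lambda_i c_i$.
For $r=1$ the next lemma and its proof go back to Corvaja and
Zannier~\cite{cz}.

\begin{lemma}
\label{monodromy}
If $\Omega=\C$, the image $\Delta$ of $\pi_1(U(\C))$ has finite index
in $\GG(\Z)$.
\end{lemma}

\begin{proof}
The map $U \to Y(12)$ is nonconstant, so the linear parts form a subgroup
$\Delta_0$ of finite index in $\SL_2(\Z)$.
The local system $V=H_1(E,\Q)$ is pulled back from the quotient $Y$ of the
upper half plane by $\Delta_0$.
Suppose that the translations in $\Delta$ have rank less than $2r$.
Since $V$ is absolutely irreducible, some $c_\lambda$ with
$0 \ne \lambda \in \Z^r$ vanishes on them.
Then the class of $\sum \lambda_i P_i$ in $H^1(U,V)$ comes from $H^1(Y,V)$.
The class of a point of infinite order is a nonzero Hodge
class~\cite{coxzucker}, and pullback is an injective morphism of mixed Hodge
structures.
So $H^1(Y,V)$ contains a nonzero Hodge class.
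But its weight~$0$ part has only the types $(1,-1)$ and $(-1,1)$,
by the Eichler-Shimura isomorphism~\cite[\S12]{zucker}.
\end{proof}

By the Lefschetz principle, $G$ is always open in $\GG(\Zhat)$.
Let $G(N)$ be the kernel of $\GG(\Zhat) \to \GG(\Z/N)$.
Enlarging $F$ inside $L$, we assume that
\fbox{$G=G(N_0)$ with $12 \mid N_0$}.
Thus $G=\prod_\ell G_\ell$ with $G_\ell \subseteq \GG(\Z_\ell)$.
A {\em level} is a multiple $N>N_0$ of $N_0$.
Let $X_N$ be the smooth projective curve with function field $L^{G(N)}$.
It is a Galois cover of $X$, \'etale over $U$.
Put $X_\infty=\varprojlim X_N$.

For a prime $\ell \mid N/N_0$, let $K_{N,\ell}=G_\ell \cap G(N/\ell)$.
A real function on a $G/G(N)$-set is {\em new} if its sum over every orbit
of every $K_{N,\ell}$ is zero.
This applies in particular to a divisor $D=\sum D(y)\, y$ on $X_N$ with real
coefficients.
Commuting idempotents in $\Q[G/G(N)]$ decompose any divisor on $X_N$ into
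the pullbacks of a divisor on $X$ and of new divisors on the $X_M$,
for the levels $M \mid N$.

Let $V_N$ be the space of real functions on $G/G(N)$, with
$\|e\|^2=\sum e(g)^2$ and with the action $(ge)(g')=e(g'g)$.
If $e \in V_N$ is new, then
\begin{equation}
\label{average}
	\text{the average of $\|ge-e\|^2$ over $g \in K_{N,\ell}$
	is $2\|e\|^2$.}
\end{equation}
For $\A \subseteq G$, let $\A^m$ be the set of products of at most $m$
elements of $\A$.
By~(\ref{average}) and the triangle inequality, new vectors satisfy
\begin{equation}
\label{displace}
	\|e\| \le m \sup_{a \in \A} \|ae-e\|
	\qquad \text{whenever $\A^m$ contains some $K_{N,\ell}$.}
\end{equation}
A function $u$ on $X_N$ and a point $\xit$ of $X_\infty$ give a vector
$u[\xit] \in V_N$, namely $g \mapsto u(g\xit)$.
It is new if $u$ is, and $u[g\xit]=g\,u[\xit]$.

\begin{lemma}[Manin's homomorphism]
\label{manin}
Let $\partial$ be a nonzero $\Omega$-derivation of $F$.
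There are homomorphisms $\mu:E(K) \to K$, for all differential field
extensions $K$ of $(F,\partial)$, given on each standard affine chart of a
Weierstrass model by a fixed polynomial over $F$ in the coordinates and
their first two derivatives.
The functions $\mu(P_1),\dots,\mu(P_r)$ are linearly independent
over $\Omega$.
\end{lemma}

\begin{proof}
For the construction see~\cite{manin} and~\cite{buium}.
For the independence we may assume that $\Omega=\C$.
Then $\mu(P)$ is the Picard-Fuchs operator applied to an elliptic logarithm
of $P$.
If $\sum a_i \mu(P_i)=0$, then $\sum a_i \log P_i$ is a constant linear
combination of periods, so it is fixed by the translations in $\Delta$.
By Lemma~\ref{monodromy}, every $a_i$ is zero.
\end{proof}

\section{Statement of the result}
\label{statement}

Fix a nonempty finite set $S \subset U(\Omega)$.
For a divisor $D$, put $\|D\|^2=\sum D(y)^2$.
If $\Omega=\Qbar$ and $D$ has degree~$0$ on $X_N$, let $\hh(D)$ be the
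absolute N\'eron-Tate pairing of $D$ with itself in the Jacobian of $X_N$.

\begin{theorem}
\label{main}
Suppose that $\Omega=\Qbar$.
There are numbers $b(N)$, tending to infinity with the level $N$, such that
	$$\hh(D) \ge b(N)\, \|D\|^2$$
for every new divisor $D$ on $X_N$ supported above $S$.
One can take $b(N) \ge c \sum_{p \mid N} \log p - C$,
with $c>0$ and $C$ independent of $N$.
\end{theorem}

\begin{cor}[Unit theorem]
\label{units}
For any $\Omega$, the group of elements of $L^\ast$ whose zeros and poles
lie above $S$ is finitely generated modulo $\Omega^\ast$.
More precisely, there is a level $N_1$ such that every divisor on any $X_N$
that is supported above $S$ and has torsion class is $G(N_1)$-invariant.
\end{cor}

\begin{proof}
Each new component of a torsion divisor is torsion.
So it suffices to show that for large $N$, no nonzero new divisor supported
above $S$ is torsion.
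For $\Omega=\Qbar$ this follows from Theorem~\ref{main}.
In general, spread out the data over a smooth $\Qbar$-variety, so that $X$
remains smooth, the cusps and the points of $S$ become disjoint sections,
and $E$ and the $P_i$ extend over the complement of the cusps.
By the specialization theorem for fundamental groups in characteristic~$0$,
the $X_N$ extend to smooth curves over the strict henselization at a closed
point, and the tower in the special fiber has the same group $G$.
Torsion classes specialize to torsion classes, so we are reduced to $\Qbar$.
The first assertion follows because the $G(N_1)$-invariant integral divisors
above $S$ form a finitely generated group.
\end{proof}

\begin{cor}
\label{modular}
Given finitely many $\SL_2(\Z)$-orbits in the upper half plane, there is an
$N_1$ with the following property.
If $f \ne 0$ is a modular function for any congruence subgroup, and its zeros
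and poles in the upper half plane lie in these orbits, then some positive
power of $f$ is a modular unit times a function of level $N_1$.
\end{cor}

\begin{proof}
Take $X=X(12)$ and $\Gamma=0$, and let $D$ be the noncuspidal part of the
divisor of $f$.
By the Manin-Drinfeld theorem, the new components of $D$ are torsion.
Hence $D$ is pulled back from a divisor $D_1$ on $X(N_1)$.
The pullback of $D_1-(\deg D_1)\infty$ is torsion, so some multiple
$n(D_1-(\deg D_1)\infty)$ is the divisor of a function $f_1$.
Then $f^n/f_1$ is a modular unit.
\end{proof}

\begin{rems}
\leavevmode
\begin{enumerate}
\item	The fibers above $S$ may have complex multiplication or be isogenous
	to one another, and the $P_i$ may become dependent in them.
\item	By Corollary~\ref{units}, the rank of the subgroup of $\Pic X_N$
	generated by the points above $S$ differs from the number of these
	points by a bounded amount.
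\end{enumerate}
\end{rems}

\section{Group-theoretic lemmas}

\begin{lemma}
\label{generation}
There is an integer $m$, depending only on $r$, with the following property.
Let $\A=\A^{-1}$ be a subset of $G$ that contains a pro-$\ell$ subgroup
$h^{\Z_\ell}$ of $G_\ell$.
\begin{itemize}
\item[(1)]	If the linear part of $h$ has infinite order, and the
	projection of $\A$ to $G_\ell$ topologically generates an open
	subgroup, then $\A^m$ contains an open subgroup of $G_\ell$.
\item[(2)]	If $\ell>m$, if the linear part of $h$ is nontrivial
	modulo $\ell$, and if the image of $\A$ generates $\GG(\F_\ell)$,
	then $\A^m \supseteq G_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\dim \GG$.
Work in the Lie algebra of $\GG$, over $\Q_\ell$ in case~(1) and over
$\F_\ell$ in case~(2).
The span of the conjugates of $\log h$ by $\A^n$ increases with $n$ until it
is $\A$-stable, which happens for some $n \le d$.
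This stable subspace has nonzero image in $\mathfrak{sl}_2$, so it surjects
onto $\mathfrak{sl}_2$.
Conjugating by translations shows that it is the whole Lie algebra.
Thus $h$ has conjugates $h_1,\dots,h_d \in G_\ell$, by elements of $\A^d$,
whose logarithms form a basis.
Let $B=h_1^{\Z_\ell} \cdots h_d^{\Z_\ell}$.
In case~(1), $B$ contains a neighborhood of~$1$ by the inverse function
theorem.

In case~(2) we have $(h_i-1)^3 \equiv 0 \pmod \ell$.
Put $Y_i=(h_i-1)-(h_i-1)^2/2$.
For $\ell \ge 7$ and $n \ge 1$, the binomial theorem gives
$h_i^{\ell^n} \equiv 1+\ell^n Y_i \pmod{\ell^{n+1}}$.
By successive approximation, $B$ contains the kernel of
$\GG(\Z_\ell) \to \GG(\F_\ell)$.
Modulo $\ell$, the map $(a_i) \mapsto \prod h_i^{a_i}$ is a polynomial map of
bounded degree that is \'etale at~$0$.
For large $\ell$ it is therefore \'etale on at least half of $\F_\ell^d$,
and by B\'ezout's theorem its image has density at least some $\delta(r)>0$
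in $\GG(\F_\ell)$.
This group is generated by elements of order $\ell$, so it has no proper
subgroup of index less than $\ell$.
Hence the image of $B$ generates it once $\ell>1/\delta$.
Finally, a symmetric generating set of density $\delta$ has diameter at most
$3/\delta$.
\end{proof}

We fix such an $m$ from now on.

\begin{lemma}
\label{expansion}
Let $\Delta$ be a subgroup of finite index in $\GG(\Z)$ with closure $G$,
and let $T$ be a finite generating set of $\Delta$.
There is an $\epsilon>0$ such that
$\max_{g \in T}\|ge-e\| \ge \epsilon \|e\|$
for all large $N$ and all new $e \in V_N$.
\end{lemma}

\begin{proof}
Choose a multiple $M$ of $N_0$ with $\Lambda=(M\Z^2)^r \subset \Delta$.
The pair $(\SL_2(\Z) \ltimes \Z^2,\Z^2)$ has property~(T)~\cite{bhv},
and this passes to subgroups of finite index.
So a unit vector $e$ that is almost $T$-invariant is close to a
$\Lambda$-invariant vector, uniformly in $N$.
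On the $\Lambda$-invariant vectors, $\Delta \cap G(M)$ acts through its linear
part modulo $N$.
By~\cite{bv}, the reductions modulo all integers of a finitely generated
Zariski dense subgroup of $\SL_2(\Z)$ form a family of expanders.
Hence $e$ is close to a $G(M)$-invariant vector.
If $N \nmid M$, then $G(M)$ contains some $K_{N,\ell}$, so $e$ cannot be new.
\end{proof}

\section{Local monodromy}

From now on $\Omega=\Qbar$.
Choose a uniformizer $z_x \in F$ and a point $\xt$ of $X_\infty$ above each
$x \in S$.
Let $k$ be a number field over which $X$, $E$, $E[12]$, the $P_i$, the points
of $S$, and the $z_x$ are defined.
Places are places of $\Qbar$, normalized to extend the usual ones of $\Q$.
``Large $p$'' always means larger than a bound that is independent of $N$.

Let $v$ be a place above a prime $p$, and let $X_v$ be the Berkovich curve
over the completion of $\Qbar$ at $v$.
We use the following consequence of simultaneous semistable
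reduction~\cite{abbr}.
After subdivision, the preimage in $X_{N,v}$ of a finite subgraph of $X_v$ is
a finite graph, and an edge with stabilizer of order $n$ is $n$ times shorter
than its image.
In particular, arcs and finite trees lift to $X_{N,v}$, and by compactness to
$X_{\infty,v}=\varprojlim X_{N,v}$, with one point of the lift prescribed.
The stabilizer in $G$ of a point above $\xi \in X_v$ is the Galois group of
the division points over the completed residue field $\HH(\xi)$.

For large $t$, the inequality $|z_x| \le e^{-t}$ cuts out a closed disc
$B_x(t)$ around $x$, with boundary point $\xi_x(t)$.
If $p$ is large, then $X$ has good reduction and these discs exist for all
$t>0$; we then let $\xi_x(0)$ be the point $\eta$ corresponding to the special
fiber.
Call $t$ {\em rational} if $t \in \Q \log p$.

Let $v_1,\dots,v_s$ represent the $\Gal(\Qbar/k)$-orbits of places above $p$.
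Fix $x \in S$.
At each $v_i$ choose a lift $\xit_x(t)$ of the path $\xi_x(t)$ that ends
at $\xt$, and let $H_i(t)$ be the stabilizer of $\xit_x(t)$.
Each $\sigma \in \Gal(\Qbar/k)$ has a unique extension to $L$ that fixes
$k(X)$ and $\xt$.
It acts on the torsion of $E$ as $\sigma$ acts on the torsion of the
fiber $E_x$.
It acts on $G$ by an automorphism $g \mapsto g^\sigma$ preserving every
$G_\ell$ and $G(N)$, and it carries our lift to a lift at $\sigma v_i$ with
stabilizers $H_i(t)^\sigma$.
Put
	$$\A_{x,p}(t)=\bigcup_{i,\sigma} H_i(t)^\sigma.$$

We will twice use the following fact.
Suppose that $C \subset E_x(\Qbar)$ is cyclic of order $p^n$, and extends to
$\boldsymbol{\mu}_{p^n}$ in a semistable model at every place above $p$.
By~\cite[Lemma~5]{faltings}, the stable Faltings heights satisfy
\begin{equation}
\label{drop}
	h_{\mathrm{Fal}}(E_x/C)=h_{\mathrm{Fal}}(E_x)-\tfrac{n}{2}\log p.
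\end{equation}
Since $h_{\mathrm{Fal}}$ is bounded below, $p^n$ is bounded.

\begin{lemma}
\label{tame}
There is a finite connected subgraph $\Sigma \subset X_v$, with vertices of
type~$2$, such that each component $B$ of $X_v-\Sigma$ is an open disc
containing at most one point that is a cusp or lies in $S$, and such that the
following holds whenever $p \nmid N/N_0$.
The preimage of $B$ in $X_{N,v}$ is a disjoint union of open discs, and the
cover splits over $B$ unless $B$ contains a cusp.
In particular, the preimage of $\Sigma$ is connected.
For large $p$ we may take $\Sigma=\{\eta\}$.
\end{lemma}

\begin{proof}
Choose $n \in \{3,4\}$ prime to $p$.
Our data define a morphism from $X$ to the $r$-th fiber power of the universal
generalized elliptic curve over $X(n)$.
Let $\Sigma$ be the skeleton of a semistable model to which this morphism
extends, and on which the cusps and the points of $S$ have distinct smooth
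reductions.
For large $p$ the smooth model will do.
The morphism has constant reduction on $B$.
If this reduction is not above a cusp of $X(n)$, then division by integers
prime to $p$ is \'etale there, and the cover splits over $B$.
Otherwise $E$ is a Tate curve $\G_m/q^\Z$ over $B$ with its cusp, if any,
removed.
This space is simply connected, so the $P_i$ lift to invertible functions
$w_i$ on it.
The cover is generated by roots of $q$ and the $w_i$ of order prime to $p$.
Such roots exist on a disc, and on a punctured disc they are obtained by
adjoining a root of the coordinate.
\end{proof}

\begin{lemma}
\label{fixedp}
Fix $p$.
There is a $t_p$ such that the following hold for rational $t \ge t_p$.
\begin{itemize}
\item[(1)]	Each $H_i(t)$ is a pro-$p$ subgroup of $G_p$ with infinite
	linear part, and it decreases as $t$ increases.
\item[(2)]	The set $\A_{x,p}(t)^m$ contains an open subgroup of $G_p$.
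\end{itemize}
\end{lemma}

\begin{proof}
Take $t_p$ so large that $B_x(t_p)$ misses $\Sigma$ and $X_{pN_0}$ splits over
it, at each $v_i$.
Then the monodromy group $H$ of the tower over $B=B_x(t)$, based at $\xt$,
is a pro-$p$ subgroup of $G_p$.
We claim that $H_i(t)=H$.
Otherwise $H_i(t)$ lies in a normal subgroup of index $p$.
This gives a connected \'etale cover of degree $p$ of a slightly larger disc
that splits near $\xi_x(t)$.
Gluing it to a trivial cover along an annulus gives a nontrivial connected
\'etale cover of $\PP^1$, which is impossible.
So $H_i(t)=H$, and this group decreases with $t$.

Let $H_0$ be the linear part of $H$.
Suppose that $E_x$ is ordinary or multiplicative at $v_i$.
Then $T_pE$ is an extension of $\Z_p$ by $\Z_p(1)$ over $B$, and its class is
the Kummer class of the Serre-Tate or Tate parameter $q$~\cite{katz}.
Since $dq/q \ne 0$, the function $q$ is not a $p^n$-th power for large $n$.
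So $H_0$ is an infinite group of unipotent matrices fixing the line $\Z_p(1)$.

Suppose that $E_x$ is supersingular at $v_i$.
We claim that $H_0$ is open in $\SL_2(\Z_p)$.
Let $K$ be a finite extension of $\Q_p$ of large degree over which $B$ and the
endomorphisms of the reduction are defined.
The Gross-Hopkins period map from the deformation disc of the formal group to
$\PP^1$ is \'etale, and is equivariant for the four-dimensional group $J$ of
automorphisms of the reduced formal group~\cite{gh}.
So the periods of the points of $B(K)$ contain a nonempty open subset of
$\PP^1(K)$.
If $H_0$ is finite, we may shrink $B$ to make it trivial.
Then the $T_pE_y$ for $y \in B(K)$ are isomorphic Galois modules, so by Tate's
theorem~\cite{tate} the formal groups are isomorphic, and the periods lie in
one $J$-orbit.
If $H_0$ is infinite but not open, then the Galois image on each $T_pE_y$
normalizes a proper nonzero subalgebra of $\mathfrak{sl}_2$, so is not open.
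By Serre's theorem~\cite[\S5]{serre67}, the formal group of $E_y$ then has an
endomorphism outside $\Z_p$.
So the period of $y$ is fixed by a noncentral element of $J$, and is at most
quadratic over the unramified quadratic extension of $\Q_p$.
In both cases the periods lie in a set of dimension at most~$4$ over $\Q_p$.
This contradiction proves the claim, and~(1).

For~(2), let $H'$ be the closed group generated by $\A_{x,p}(t)$.
If no place above $p$ is supersingular, then the lines
$\Z_p(1) \subset T_pE_x$ at the places above $p$ are not all equal,
by~(\ref{drop}).
So in all cases the linear part of $H'$ is open.
If $H'$ is not open, then some $c_\lambda$ with $0 \ne \lambda \in \Z_p^r$
vanishes on the translations in $H'$.
Open subgroups of $\SL_2(\Z_p)$ have no first cohomology with coefficients in
$\Q_p^2$, so after scaling $\lambda$ we may assume that $c_\lambda$ is a
coboundary on $H'$.
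Then every integer vector $a \equiv \lambda \pmod{p^n}$ satisfies
$\sum a_i P_i \in p^n E(\HH(\xi_x(t)))$, where we work at $v_1$.
The derivation $d/dz_x$ is bounded on $\HH(\xi_x(t))$, and every point of $E$
has integral coordinates in one of the three charts.
So the map $\mu$ of Lemma~\ref{manin} is bounded on $E(\HH(\xi_x(t)))$.
Letting $n \to \infty$ gives $\sum \lambda_i \mu(P_i)=0$, contrary to that
lemma.
Hence $H'$ is open, and part~(1) of Lemma~\ref{generation} applies.
\end{proof}

\begin{lemma}
\label{largep}
There is a $c_0>0$ such that the following hold for large $p$ and rational
$t$ with $0<t<c_0 \log p$.
\begin{itemize}
\item[(1)]	Each $H_i(t)$ lies in $G_p$ and contains a pro-$p$ element $h$
	that acts nontrivially on $E[p]$.
	If $g \in G$ moves the line fixed by $h$, then the images of $g$ and
	$H_i(t)$ generate $\GG(\F_p)$.
\item[(2)]	We have $\A_{x,p}(t)^m = G_p$.
\end{itemize}
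\end{lemma}

\begin{proof}
By Lemma~\ref{tame}, $H_i(t) \subseteq G_p$.
Let $Q$ be a Sylow $p$-subgroup of the image of $H_i(t)$ in $\GG(\F_p)$, and
let $K$ be the corresponding extension of $\HH(\xi_x(t))$.
Put $\rho=e^{-t}$ and $\partial=d/dz_x$.
The extension has degree prime to $p$ and the value group is divisible, so the
extension is unramified.
Therefore the Cauchy estimate $|\partial a| \le \rho^{-1}|a|$ holds for all
$a \in K$.

Let $n$ be the order of $j-j(x)$ at $x$.
For large $p$ we have $|j| \le 1$ and $|\partial j|=\rho^{n-1}$.
Take $c_0 \le 1/(2n)$, so that $\rho^{2n}>|p|$.
Differentiating $j-a^p$ shows that
\begin{equation}
\label{notpower}
	|j-a^p| \ge \rho^n \qquad \text{for all $a \in K$ with $|a| \le 1$.}
\end{equation}
Suppose that $E[p]$ is defined over $K$.
Then all the roots $j'$ of the modular polynomial $\Phi_p(j,Y)$ lie in $K$.
By~(\ref{notpower}) and Kronecker's congruence
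	$$\Phi_p(j,Y) \equiv (j^p-Y)(j-Y^p) \pmod p,$$
they satisfy $|j'-j^p| \le |p|\rho^{-n}$.
Comparing the coefficients of $Y$ in $\Phi_p(j,Y)$ and $(Y-j^p)^{p+1}$ gives
$|j-j^{p^2}| \le |p|\rho^{-n}<\rho^n$, contrary to~(\ref{notpower}).
So the linear part of $Q$ is nontrivial, and we obtain $h$.

For large $p$, the coefficients of the polynomials in Lemma~\ref{manin} and
the functions $\mu(P_i)$ have integral Laurent expansions in $z_x$.
Moreover, a fixed $r \times r$ minor of the coefficient matrix of the
$\mu(P_i)$ is a unit.
So there is an $n'$, independent of $p$, such that $|\mu| \le \rho^{-n'}$ on
$E(K)$, while $|\mu(P)| \ge \rho^{n'}$ for $P \in \Gamma - p\Gamma$.
Taking $c_0 \le 1/(2n')$, we find that no such $P$ lies in $pE(K)$.
That is, no $c_\lambda$ with $0 \ne \lambda \in \F_p^r$ is a coboundary
on $Q$.

The group generated by the images of $g$ and $H_i(t)$ surjects onto
$\SL_2(\F_p)$, because the linear parts of $h$ and $ghg^{-1}$ are transvections
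with different fixed lines.
If it did not contain all translations, then some $c_\lambda$ with
$\lambda \ne 0$ would factor through $\SL_2(\F_p)$ on it.
This $c_\lambda$ would be a coboundary, since the central element $-1$ acts
as $-1$.
This proves~(1).

For~(2), let $C \subset E_x[p]$ be the line obtained from $H_1(t)$.
If some element of $\A_{x,p}(t)$ moves $C$, we are done by~(1) and part~(2) of
Lemma~\ref{generation}.
Otherwise $C$ is the unique stable line of every $H_i(t)^\sigma$, and so is
stable under $\Gal(\Qbar/k)$.
For large $p$ the reduction of $E_x$ is good and $p$ is unramified in $k$.
Inertia at a supersingular place would then act irreducibly on
$E_x[p]$~\cite[Proposition~12]{serre72}, so all places above $p$ are ordinary.
At $v_i$, the kernel of reduction in $E[p]$ is constant along the path
$\xit_x(t)$ and stable under $H_i(t)$, so it equals $C$.
This contradicts~(\ref{drop}).
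\end{proof}

\begin{lemma}
\label{supersingular}
For large $p$, at least $p/2$ components $B$ of $X_v-\{\eta\}$ miss $S$ and
contain a point $\xi_B$, at distance less than $\log p$ from $\eta$, such that
the stabilizer of any point above $\xi_B$ is transitive on the lines
in $E[p]$.
\end{lemma}

\begin{proof}
The special fiber of $X(3)$ has $p-1$ supersingular points.
Above all but boundedly many of them there is a residue disc $B$ that misses
$S$ and maps isomorphically to the deformation disc.
For a suitable coordinate $w$ on $B$, the formal group has
$[p](T)=pTa(T)+wT^pb(T)+T^{p^2}c(T)$, where $a$, $b$, and $c$ are
units~\cite{lt}.
Let $\pi^{p^2-1}=p$, and let $\xi_B$ be the boundary point of
$|w| \le |\pi|^{p^2-p}$.
At $\xi_B$, the series $[p](\pi T)/(p\pi T)$ reduces to
$1+\bar{w}T^{p-1}+\bar{c}T^{p^2-1}$, with $\bar{c}$ a nonzero constant and
$\bar{w}$ a generator of the residue field over $\overline{\F}_p$.
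This polynomial is irreducible, being linear and primitive in $\bar{w}$.
So the stabilizer is transitive on the nonzero points of $E[p]$.
\end{proof}

\section{Potential-theoretic lemmas}

Let $D$ be a new divisor on $X_N$ supported above $S$, and put $e_x=D[\xt]$.
Then $\|D\|^2=\sum_x \|e_x\|^2$.
At each place $v$, the divisor $D$ has a potential: a function $u$ on the
analytic curve $X_{N,v}$ that is harmonic away from $D$, and such that
$u-D(y)\log|z_x|_v$ has a finite limit $u^\ast(y)$ at each $y$ above
$x \in S$.
It is unique up to a constant, and we normalize it to be new.
Put $W_v=\sum_y D(y)u^\ast(y)$.
N\'eron's decomposition of the height pairing, in the form that allows
overlapping supports (see~\cite{gross} and~\cite{admissible}), is
\begin{equation}
\label{neron}
	\hh(D)=\sum_{p \le \infty} W_p, \qquad W_p=\int_{v \mid p} W_v \, dv.
\end{equation}
Here $dv$ is the Galois invariant probability measure.
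In this section $C$ denotes constants independent of $N$ and $D$.
They depend on $v$ only through its restriction to $k$.

\begin{lemma}
\label{archimedean}
For large $N$ we have $W_\infty \ge -C\|D\|^2$.
\end{lemma}

\begin{proof}
Fix $v \mid \infty$, and disjoint coordinate discs around the points of $S$.
Choose a compact connected subsurface $Z \subset U(\C)$ that contains them in
its interior and carries $\pi_1(U(\C))$.
Let $Z_N$ be its preimage in $X_N(\C)$.
If $w$ is smooth and new, apply the Poincar\'e inequality to the vector-valued
function $w[\,\cdot\,]$ on a connected union of finitely many fundamental
domains in the universal cover of $Z$.
With Lemmas~\ref{monodromy} and~\ref{expansion}, this gives
	$$\int_{Z_N} w^2 \le C \int_{Z_N} |dw|^2,$$
as in~\cite{brooks}.
Take $w=u-\sum_y D(y)\psi_y$, where $\psi_y$ is $\log|z_x|$ times a fixed
cutoff function equal to~$1$ near $x$, placed on the sheet through $y$.
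Then $w$ is new and smooth on the compact surface $X_N(\C)$.
Its Laplacian is $\sum D(y)\phi_y$, where the $\phi_y$ are copies of fixed
smooth functions on these sheets.
Integration by parts gives $\int |dw|^2 \le C\|D\| (\int_{Z_N} w^2)^{1/2}$.
Hence $\int_{Z_N} w^2 \le C\|D\|^2$, and the interior estimate for the
Laplacian gives $\sum_y w(y)^2 \le C\|D\|^2$.
Finally, $W_v=\sum_y D(y)w(y)$.
\end{proof}

Now let $v$ be finite.
The function $u$ is piecewise affine on a finite graph with rays to the points
of $D$, and is locally constant elsewhere.
Its {\em energy} on a subset is the integral of its squared slope there.
Let $\xit(t)$ lift an arc in $X_v$ that is parametrized by length, and let
$f(t)=u[\xit(t)]$.
The rule for lengths of edges shows that
\begin{equation}
\label{arc}
	\int \|f'(t)\|^2 \, dt
	= \text{the energy of $u$ on the preimage of the arc.}
\end{equation}
Fix $t_0 \ge 0$ such that the open discs $|z_x|<e^{-t_0}$ around the points of
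$S$ are defined and disjoint, and let $\EE$ be the energy of $u$ outside their
preimages.
We will need an inequality
\begin{equation}
\label{poincare}
	\sum_{x \in S} \|u[\xit_x(t_0)]\|^2 \le R\,\EE.
\end{equation}
Its left side does not depend on the choice of lifts.

\begin{lemma}
\label{local}
Assume~(\ref{poincare}).
For any lifts $\xit_x(t)$ ending at the points $\xt$, let $\Pi_{x,t}$ be the
orthogonal projection of $V_N$ onto the vectors fixed by the stabilizer of
$\xit_x(t)$.
Then
	$$W_v \ge -R\|D\|^2
	+ \sum_{x \in S} \int_{t_0}^\infty \|e_x-\Pi_{x,t}e_x\|^2 \, dt.$$
\end{lemma}

\begin{proof}
Put $f_x(t)=u[\xit_x(t)]$.
Take $T$ so large that $X_N$ splits over each $B_x(T)$, and let $\EE_T$ be the
energy of $u$ outside the preimages of the open discs $|z_x|<e^{-T}$.
Integration by parts on the graph gives
	$$\EE_T=-\sum_x \langle e_x,f_x(T) \rangle = T\|D\|^2-W_v.$$
We have $f_x'(t)=\Pi_{x,t}f_x'(t)$ for all but finitely many $t$.
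Hence, by~(\ref{poincare}) and~(\ref{arc}),
\begin{align*}
	\EE_T &= -\sum_x \langle e_x,f_x(t_0) \rangle
	  -\sum_x \int_{t_0}^T \langle \Pi_{x,t}e_x,f_x'(t) \rangle \, dt \\
	&\le \frac{R\|D\|^2+\EE}{2}
	  +\sum_x \int_{t_0}^T \frac{\|\Pi_{x,t}e_x\|^2+\|f_x'(t)\|^2}{2} \, dt \\
	&\le \frac{\EE_T}{2}+\frac{R\|D\|^2}{2}
	  +\frac12 \sum_x \int_{t_0}^T \|\Pi_{x,t}e_x\|^2 \, dt.
\end{align*}
Solve for $\EE_T$, substitute in the first identity, and use $t_0 \ge 0$.
\end{proof}

\begin{lemma}
\label{resistance}
\leavevmode
\begin{itemize}
\item[(1)]	Fix $p$, and fix a sufficiently large rational $t_0$.
	Then~(\ref{poincare}) holds for all large $N$, with $R$ independent of
	$N$ and $D$.
\item[(2)]	For large $p$, (\ref{poincare}) holds with $t_0=0$.
	We may take $R=0$ if $p \nmid N$, and $R=C(\log p)/p$ if $p \mid N$,
	with $C$ independent of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The Frattini subgroup of $G_p$ is open, so it contains
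$G_p \cap G(p^aN_0)$ for some $a$.
Enlarge the graph $\Sigma$ of Lemma~\ref{tame} so that its preimage in
$X_{p^aN_0,v}$ is connected too.
Let $t_0 \ge t_p$ be such that the discs $B_x(t_0)$ miss $\Sigma$, and add to
$\Sigma$ the arcs leading to the points $\xi_x(t_0)$.
Cut $\Sigma$ open to a tree, lift the tree to $\tilde{T} \subset X_{\infty,v}$,
and put
	$$\A=\{\, g \in G \mid g\tilde{T} \cap \tilde{T} \ne \emptyset \,\}.$$
By~(\ref{arc}), the vector $u[\xit]$ varies by at most $C\EE^{1/2}$ as $\xit$
runs over $\tilde{T}$.
So elements of $\A$ move these vectors by at most $C\EE^{1/2}$.
By~(\ref{displace}), it suffices to show that $\A^m$ contains $G_\ell$ for
large $\ell$, and an open subgroup of $G_\ell$ for every $\ell$.

The translates of $\tilde{T}$ cover the preimage of $\Sigma$, so $\A$ generates
$G/G(M)$ whenever the preimage of $\Sigma$ in $X_{M,v}$ is connected.
Hence the projection of $\A$ topologically generates each $G_\ell$.
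It remains to find the element $h$ required by Lemma~\ref{generation}.
The set $\A$ contains the stabilizer of each point of $\tilde{T}$, so for
$\ell=p$ we may use part~(1) of Lemma~\ref{fixedp}.
For $\ell \ne p$, choose a cusp, and let $n$ be the order of the pole of $j$
there.
A generator $\tau$ of inertia at this cusp is unipotent, and its linear part is
a transvection that is nontrivial modulo every prime not dividing $n$.
In the prime-to-$p$ tower, $\tau$ preserves one of the discs of
Lemma~\ref{tame}, and so fixes its boundary point.
Thus, after conjugating $\tau$, we find $g \in \tau G_p$ that fixes a point of
$\tilde{T}$.
Let $h$ be the pro-$\ell$ part of $g^{\#\GG(\F_p)}$.
It lies in $G_\ell$, and its linear part has infinite order and is nontrivial
modulo $\ell$ for large $\ell$.

(2) If $p \nmid N$, then by Lemma~\ref{tame} there is only one point of
$X_{N,v}$ above $\eta$.
The new function $u$ vanishes there.

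Suppose that $p \mid N$.
By Galois conjugation we may assume that $v=v_i$.
Fix $x \in S$ and let $f=u[\xit_x(0)]$.
This vector is fixed by $H=H_i(t)$ for some small rational $t>0$.
Let $h \in H$ be as in Lemma~\ref{largep}.
For each disc $B$ in Lemma~\ref{supersingular}, lift the arc from $\eta$ to
$\xi_B$, starting at $\xit_x(0)$.
Choose $g$ that fixes the far end of the lift and moves the line fixed by $h$.
If $\EE_B$ is the energy of $u$ above $B$, then~(\ref{arc}) gives
$\|gf-f\|^2 \le 4\EE_B \log p$.
Lemmas~\ref{largep} and~\ref{generation} show that
$(H \cup \{g,g^{-1}\})^m \supseteq G_p$.
So $\|f\|^2 \le 4m^2 \EE_B \log p$, by~(\ref{displace}).
Summing over the discs $B$ gives $\|f\|^2 \le 8m^2 \EE (\log p)/p$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $\hh \ge 0$, we may assume that \fbox{$N$ is large}.
Keep the notation of the previous section, and put $c_1=1/(4m^2[k:\Q])$.

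Let $p \mid N/N_0$.
Suppose that~(\ref{poincare}) holds at every $v \mid p$, with the same $t_0$
and $R$.
Suppose also that $\A_{x,p}(t)^m \supseteq K_{N,p}$ for all $x \in S$ and all
rational $t$ in an interval $(t_0,t_1)$.
We claim that
\begin{equation}
\label{gain}
	W_p \ge \bigl( c_1(t_1-t_0)-R \bigr) \|D\|^2.
\end{equation}
Fix $x$, and define
	$$\nu(g)=\left( \int_{\Gal(\Qbar/k)}
		\|g^\sigma e_x-e_x\|^2 \, d\sigma \right)^{1/2}.$$
Then $\nu(gg') \le \nu(g)+\nu(g')$ and $\nu(g^\sigma)=\nu(g)$.
By~(\ref{average}), the average of $\nu^2$ over $K_{N,p}$ is $2\|e_x\|^2$.
So for each rational $t \in (t_0,t_1)$ there are $i$ and $a \in H_i(t)$ with
$\nu(a) \ge \|e_x\|/m$.
Let $\Pi_{x,t}^{i,\sigma}$ be the projection onto the vectors fixed by
$H_i(t)^\sigma$.
Since $\|a^\sigma e_x-e_x\| \le 2\|e_x-\Pi_{x,t}^{i,\sigma}e_x\|$, we obtain
	$$\sum_i \int \|e_x-\Pi_{x,t}^{i,\sigma}e_x\|^2 \, d\sigma
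		\ge \frac{\|e_x\|^2}{4m^2}.$$
The left side is piecewise constant in $t$, so this holds for all but finitely
many real $t \in (t_0,t_1)$.
Now apply Lemma~\ref{local} at each place $\sigma v_i$, using the lifts
transported by $\sigma$, and integrate.
The orbit of each $v_i$ has measure at least $1/[k:\Q]$, so~(\ref{gain})
follows.

For large $p$ not dividing $N$, Lemmas~\ref{local} and~\ref{resistance} give
\fbox{$W_p \ge 0$}.
For large $p$ dividing $N$, Lemmas~\ref{largep} and~\ref{resistance} allow us
to apply~(\ref{gain}) with $t_0=0$, $t_1=c_0 \log p$, and $R=C(\log p)/p$.
This gives \fbox{$W_p \ge c \|D\|^2 \log p$}, with $c=c_0c_1/2$.
For $p=\infty$ and for the finitely many remaining primes,
Lemmas~\ref{archimedean}, \ref{local}, and~\ref{resistance} give
\fbox{$W_p \ge -C\|D\|^2$}.
Adding these estimates in~(\ref{neron}) and enlarging $C$, we find that
\begin{equation}
\label{radical}
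	\hh(D) \ge \Bigl( c\sum_{p \mid N} \log p - C \Bigr) \|D\|^2.
\end{equation}

It remains to show that for each $b$ we have $\hh(D) \ge b\|D\|^2$ once $N$ is
large.
By~(\ref{radical}), we may assume that all prime factors of $N$ lie in a fixed
finite set.
So it suffices to fix $p$, and to treat the levels divisible by a sufficiently
high power of $p$.
Fix $t_0 \ge t_p$ and $R$ as in part~(1) of Lemma~\ref{resistance}, and let
$t_1>t_0$ be rational.
By Lemma~\ref{fixedp}, there is one open subgroup of $G_p$ contained in
$\A_{x,p}(t)^m$ for all $x \in S$ and all rational $t \in (t_0,t_1)$.
It contains $K_{N,p}$ when $N$ is divisible by a high power of $p$.
Then~(\ref{gain}), together with the boxed estimates at the other places,
gives
	$$\hh(D) \ge \bigl( c_1(t_1-t_0)-R-C \bigr) \|D\|^2.$$
The numbers $c_1$, $t_0$, $R$, and $C$ do not depend on $t_1$, so the
coefficient exceeds $b$ when $t_1$ is large.
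This proves Theorem~\ref{main}.

\end{document}
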